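\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbp}{\mathbb P}
\newcommand{\bbc}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quadrics and Xiao's conjecture]
{Quadrics, rank two bundles and Xiao's conjecture on the relative irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a rank two bundle with canonical determinant on a curve of genus $g$,
and suppose that $e=2h^0(E)-g\geq 4$. We prove that $E$ has a line subbundle whose
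space of sections $W$ satisfies $\dim W\geq2$ and $\dim W^2\leq 4\dim W-e$. This
inequality is sharp. It reduces Xiao's bound $g/2$ on the relative irregularity, for
fibrations with semistable Kodaira--Spencer extension, to a conjecture of Eisenbud
and Harris on points and quadrics. The error is $O(g/\gamma)$, where $\gamma$ is the
least degree of the fiber as a cover of another curve. Without any conjecture, we
prove the bound for these fibrations up to $2d+3g/\gamma$, where $d$ is the gonality.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\bbc$. Let $f:S\to B$ be a non-isotrivial fibration of genus $g\geq2$
from a smooth projective surface to a smooth curve. Its {\it relative irregularity}
is $q_f=q(S)-g(B)$. The bundle $f_*\omega_{S/B}$ is the direct sum of an ample
bundle and a flat unitary bundle (cf. \cite{cd}). The rank $u_f$ of the second
summand is the {\it unitary rank}, and $q_f\leq u_f$.

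Lu and Zuo \cite{lz} gave a sharp lower bound for the slope of a hyperelliptic
fibration in terms of $g$ and $q_f$. In that case $q_f\leq (g+1)/2$. For other
fibrations even the range of $q_f$ is unknown. Xiao proved $q_f\leq (g+1)/2$ when
$B=\bbp^1$ \cite{xiaopencil}, and $q_f\leq(5g+1)/6$ in general \cite{xiaoslope}. He
conjectured that the first bound always holds. The examples of Pirola \cite{pirola}
and Albano--Pirola \cite{ap} have $q_f=g/2+1$, and the conjecture now has the
following form (cf. \cite{bgn}).

\begin{conjecture}[Modified Xiao conjecture]\label{conjxiao}
$q_f\leq \frac g2+1$.
\end{conjecture}

Barja, Gonz\'alez-Alonso and Naranjo \cite{bgn} proved $q_f\leq g-c_f$, where $c_f$
is the Clifford index of the general fiber. This settles the conjecture when $c_f$
is maximal, but says little when $c_f$ is small compared with $g$. The bounds
$(5g+1)/6$ and $g-c_f$ also hold for $u_f$, by \cite{clz} and \cite{gst}.

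Let $C$ be a very general fiber. Its Kodaira--Spencer class is the class of the
extension
\begin{equation}\label{ks}
0\longrightarrow \cO_C\longrightarrow E_f:=\Omega^1_S|_C\longrightarrow K_C\longrightarrow 0 .
\end{equation}
The flat summand is killed by cup product with this class, so
\begin{equation}\label{lift}
q_f+1\leq u_f+1\leq h^0(E_f).
\end{equation}
We therefore ask which curves carry a rank two bundle with canonical determinant and
more than $g/2$ sections. Our main result says that such a curve has a projective
image lying on unexpectedly many quadrics. For $W\subseteq H^0(L)$, we write $W^2$
for the image of $\mathrm{Sym}^2W$ in $H^0(L^{\otimes2})$.

\begin{theorem}\label{main}
Let $C$ be any smooth projective curve of genus $g\geq2$, and let $E$ be a rank two
bundle on $C$ with $\det E=K_C$. Put $e=2h^0(E)-g$ and assume $e\geq4$. Then there is
a line subbundle $L\subset E$ such that $W=H^0(L)$ satisfies $\dim W\geq2$ and
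\begin{equation}\label{maineq}
\dim W^2\leq 4\dim W-e .
\end{equation}
\end{theorem}

Equality is attained for arbitrarily large $e$ (Example \ref{exquadric}). The theorem
is of most interest when $E$ is semistable, for then $\deg L\leq g-1$. The bundle $E_f$
is semistable exactly when the class of \eqref{ks} is not supported, in the sense of
\cite{ga}, on a divisor of degree at most $g-2$.

\begin{corollary}\label{corquadrics}
If $E_f$ is semistable and $u_f\geq \frac g2+1$, then $C$ has a complete linear series
$W$ of degree at most $g-1$, with $\dim W\geq 2$ and
\[
\dim W^2\leq 4\dim W-(2u_f+2-g).
\]
\end{corollary}

The coefficient $4$ is the threshold in Castelnuovo theory below which a special
projective curve is expected to lie on a ruled surface. The precise expectation is
the following (cf. \cite{harris} and \cite[Conjecture 2.10]{petrakiev}); we need it
only for hyperplane sections.

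\begin{conjecture}[Eisenbud--Harris]\label{conjeh}
Let $\Gamma\subset\bbp^{n-1}$ be a general hyperplane section of an integral
nondegenerate curve in $\bbp^n$, and let $1\leq m\leq n-3$. If $\Gamma$ has at least
$2n+2m-1$ points and imposes at most $2n+m-2$ conditions on quadrics, then it lies on
a curve of degree at most $n+m-2$.
\end{conjecture}

Let $d$ be the gonality of $C$. Let $\gamma$ be the least degree $\geq2$ of a morphism
from $C$ onto a smooth curve. Thus $2\leq\gamma\leq d\leq (g+3)/2$.

\begin{theorem}\label{conditional}
Assume Conjecture \ref{conjeh}. Then every semistable rank two bundle $E$ with
$\det E=K_C$ satisfies
\[
h^0(E)\leq \frac g2+\frac{16g}{\gamma}+2 .
\]
In particular, $u_f\leq \frac g2+\frac{16g}\gamma+1$ whenever $E_f$ is semistable.
\end{theorem}

When the gonality is small compared with $g$, no conjecture is needed. Let $s(E)$ be
the least integer $s\geq0$ such that all line subbundles of $E$ have degree at most
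$g-1+s$. Thus $s(E)=0$ if and only if $E$ is semistable.

\begin{theorem}\label{gonal}
Every rank two bundle $E$ with $\det E=K_C$ satisfies
\[
h^0(E)\leq \frac g2+\frac{s(E)^2}{2g}+2d+\frac{3g}{\gamma}.
\]
\end{theorem}

\begin{corollary}\label{corgonal}
If $E_f$ is semistable, then $q_f\leq u_f<\frac g2+2d+\frac{3g}\gamma$. More generally,
\[
q_f\leq u_f\leq \Big(\frac12+o(1)\Big)g
\]
along any sequence of fibrations with $\gamma\to\infty$, $d=o(g)$ and $s(E_f)=o(g)$.
\end{corollary}

Along such a sequence $c_f=o(g)$, so the bound $g-c_f$ is asymptotic to $g$. Nothing
is assumed about the monodromy or the scrollar invariants of the gonal pencil.

These results fall short of Conjecture \ref{conjxiao}. They do not give the constant
$1/2$ for covers of bounded degree, or when $s(E_f)$ is comparable to $g$. When $d$ is
comparable to $g$, they give it only under Conjecture \ref{conjeh}. That conjecture is
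used in Theorem \ref{conditional} and nowhere else.

The proof of Theorem \ref{main} starts from the count of Paranjape and Ramanan
\cite{pr}: the condition $\omega_1\wedge\omega_2=0$ on two sections of $E$ consists of
$g$ equations. We show that $\dim W^2-2\dim W+1$ of them are locally redundant. This
is in the spirit of semiregularity \cite{bloch}. The difficulty is that the scheme of
solutions may be nonreduced, and the sections of $L$ need not extend over it. We get
around this with a residue identity for two-forms on the parameter space. The proof of
Theorem \ref{gonal} combines the linear Kneser theorem \cite{hlx} with a slicing
argument familiar from planar sumsets (cf. \cite{gs}).

Section \ref{secprelim} collects estimates for products of linear series. Section
\ref{secmain} contains the residue identity and the proof of Theorem \ref{main}. The
other statements are proved in Section \ref{secproofs}, and Section \ref{secexamples}
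gives examples.

\section{Preliminaries}\label{secprelim}

We write $K=K_C$, use additive notation for line bundles, and denote the determinant
pairing $E\otimes E\to K$ by $[\ ,\ ]$.

\subsection{The linear Kneser theorem}
Fix a morphism $y:C\to\bbp^1$ of degree $d$. Put $M=y^*\cO(1)$, $F=\bbc(C)$ and
$k=\bbc(y)$. For a space $A$ of sections of a vector bundle $G$, let $\rho(A)$ be the
dimension of its $k$-span. This is the generic rank of
$A\otimes\cO_{\bbp^1}\to y_*G$. Hence, for a general fiber $\Gamma$ of $y$,
\begin{equation}\label{rho}
\dim A-\dim A(-\Gamma)=\rho(A),
\end{equation}
where $A(-\Gamma)$ is the subspace of sections vanishing on $\Gamma$.

The theorem of Hou, Leung and Xiang \cite{hlx} states that nonzero $k$-subspaces
$\mathcal A,\mathcal B\subseteq F$ satisfy
\[
\dim_k\mathcal{AB}\geq\dim_k\mathcal A+\dim_k\mathcal B-[H:k],
\]
where $H$ is the field $\{x\in F: x\mathcal{AB}\subseteq\mathcal{AB}\}$. If
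$\mathcal{AB}\neq F$, then $H\neq F$, so $[F:H]\geq\gamma$. Also
$\dim_k\mathcal{AB}\leq d-[H:k]$, since $\mathcal{AB}$ is a proper $H$-subspace.
Therefore in this case
\begin{equation}\label{kneser}
\dim_k\mathcal{AB}\geq\dim_k\mathcal A+\dim_k\mathcal B-\frac d\gamma,
\qquad \dim_k\mathcal A+\dim_k\mathcal B\leq d .
\end{equation}
Holomorphic differentials have trace zero on $\bbp^1$. So \eqref{kneser} applies to
spaces of rational sections of $L$ and of $K-L$ whenever their product lies in the
$k$-span of $H^0(K)$.

\subsection{Products of linear series}

\begin{lemma}\label{bm}
Let $L$ be a line bundle, and let $A\subseteq H^0(L)$ and $A'\subseteq H^0(K-L)$ have
positive dimensions $a$ and $a'$. Then
\[
\dim AA'\geq\big(\sqrt a+\sqrt{a'}\big)^2-d-\frac{2g-2+d}{\gamma}.
\]
\end{lemma}

\begin{proof}
Choose jointly general fibers $\Gamma_i,\Gamma_j'$ of $y$. Put $A_0=A$ and
$A_{i+1}=A_i(-\Gamma_i)$, and define $A_j'$ similarly. Let $m$ and $m'$ be the numbers
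of nonzero terms in these sequences. By \eqref{rho}, $\sum\rho(A_i)=a$ and
$\sum\rho(A_j')=a'$.

Consider a lattice path from $(0,0)$ to $(m-1,m'-1)$ with steps $(1,0)$ and $(0,1)$.
It has $t=m+m'-1$ vertices. Since $A_{i+1}A_j'\subseteq(A_iA_j')(-\Gamma_i)$, and
similarly for the other step, \eqref{rho} and \eqref{kneser} give
\[
\dim AA'\geq\sum_{(i,j)}\rho(A_iA_j')
\geq\sum_{(i,j)}\big(\rho(A_i)+\rho(A_j')\big)-\frac{td}\gamma ,
\]
the sums being over the vertices. The paths correspond to the ordered partitions of
$t$ into $m$ positive parts. So on average a path has $t/m$ vertices with a given $i$,
and likewise $t/m'$ with a given $j$. Averaging yields
\[
\dim AA'\geq (m+m'-1)\Big(\frac am+\frac{a'}{m'}\Big)-\frac{td}{\gamma}.
\]
By Cauchy--Schwarz, $(m+m')(a/m+a'/m')\geq(\sqrt a+\sqrt{a'})^2$. By \eqref{kneser},
$a/m+a'/m'\leq\rho(A)+\rho(A')\leq d$. Finally, a nonzero element of
$A_{m-1}A'_{m'-1}$ vanishes on $t-1$ fibers, so $td\leq 2g-2+d$.
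\end{proof}

\begin{lemma}\label{wedge}
Let $V'\subseteq V\subseteq H^0(E)$, and assume that $V$ generates $E$ generically. Then
\[
\rho\big([V',V]\big)\geq\rho(V')-\frac d\gamma,\qquad \rho(V)\leq d .
\]
\end{lemma}

\begin{proof}
If $V'$ lies in a line subbundle, pair it with a section in $V$ outside that
subbundle. This gives $\rho([V',V])\geq\rho(V')$. Otherwise, let $\Lambda$ be the
$F$-line spanned by a nonzero element of $V'$. The intersection of $kV'$ with
$\Lambda$ and the image of $kV'$ modulo $\Lambda$ are nonzero. Their dimensions add up
to $\rho(V')$, and their product lies in $k[V',V']$. Now apply \eqref{kneser}.

For the second inequality, $kV$ is isotropic for the nondegenerate alternating form
$\mathrm{tr}_{F/k}[\ ,\ ]$ on a $k$-space of dimension $2d$.
\end{proof}

\section{Rank two bundles with many sections}\label{secmain}

In this section we prove Theorem \ref{main}. Put $V=H^0(E)$ and $v=\dim V$, and assume
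$2v-g\geq4$.

\subsection{The subbundle}
The Grassmannian of planes in $V$ has dimension $2v-4\geq g$. So it meets the kernel of
$\bigwedge^2V\to H^0(K)$, and $E$ has a line subbundle with at least two independent
sections. Let $\ell$ be the largest degree of such a subbundle, and let $T$ be the set
of those of degree $\ell$.

\begin{lemma}\label{dimT}
$T$ is projective and $\dim T\leq1$.
\end{lemma}

\begin{proof}
The argument is the usual one for maximal subbundles. The rank one subsheaves of degree
$\ell$ with $h^0\geq2$ form a closed subset of a Quot scheme. They are all saturated, by
the choice of $\ell$. So $T$ is projective, and there is a morphism
$T\times C\to\bbp(E)$ over $C$. If a curve in $T$ were contracted by
$T\to\bbp(E_x)$ for one $x\in C$, the rigidity lemma would show that it is contracted
for all $x$. This is impossible, so $T\to\bbp(E_x)=\bbp^1$ is finite.
\end{proof}

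Choose $L\in T$ with $w=h^0(L)$ as large as possible. Put
\[
W=H^0(L),\qquad \tau=\dim W^2-(2w-1).
\]
Let $D_0$ be the base divisor of $|L|$, and $b$ its degree. Since $|L|$ is complete,
$h^0(D_0)=1$, and hence $h^0(K-D_0)=g-b$.

For a general pair $P=(w_1,w_2)\in W\times W$, we have $\dv w_1=D_0+\Gamma$ with $\Gamma$
reduced and disjoint from $\dv w_2$. Define
\[
N_P=\Big\{\eta\in H^0(K-D_0):\ \sum_{z\in\Gamma}\Res_z\frac{\phi\,\eta}{w_1w_2}=0
\ \text{ for all }\phi\in W^2\Big\}.
\]

\begin{lemma}\label{dimN}
$\dim N_P=g-b-\tau$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\longrightarrow\cO(D_0)\xrightarrow{(w_2,-w_1)}L\oplus L
\xrightarrow{(w_1,w_2)}L^{\otimes2}(-D_0)\longrightarrow0 .
\]
An element $\phi\in W^2$ lifts to $(\phi/w_1,0)$ away from $\Gamma$, and to
$(0,\phi/w_2)$ near $\Gamma$. So its coboundary in $H^1(D_0)=H^0(K-D_0)^\vee$ is, up to
sign, the functional in the definition of $N_P$. The kernel of the coboundary is
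$w_1W+w_2W\subseteq W^2$, which has dimension $2w-h^0(D_0)=2w-1$.
\end{proof}

Fix a linear map $\pi:H^0(K)\to\bbc^{g-b-\tau}$ which is injective on $N_P$ for general
$P$. Let $C^{(b)}$ be the symmetric product, and put
\[
I=\big\{(D,\omega_1,\omega_2)\in C^{(b)}\times V\times V:\
\omega_1|_D=0,\ \ \pi[\omega_1,\omega_2]=0\big\}.
\]
This set contains $\Sigma=\{D_0\}\times W\times W$. Let $I'$ be an irreducible component
of $I$ containing $\Sigma$. As $I$ is locally defined by $2b+(g-b-\tau)$ equations,
\begin{equation}\label{krull}
\dim I'\geq 2v-g+\tau .
\end{equation}
The key point is that the $\tau$ equations we have left out hold automatically.

\begin{proposition}\label{redundant}
The differential $\mu=[\omega_1,\omega_2]$ is zero at every point of $I'$.
\end{proposition}

\subsection{A residue identity}
Let $\omega_1,\omega_2\in V$ depend holomorphically on some parameters, and put
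$\mu=[\omega_1,\omega_2]$. We write $\dd$ for the exterior derivative in the parameters.
Let $p:E\to N$ be a fixed surjection onto a line bundle, and put $p_i=p(\omega_i)$.
Assume the following.
\begin{enumerate}
\item[(a)] At each zero of $\omega_1$, the sections $p_1$ and $\omega_1$ vanish to the
same order.
\item[(b)] The remaining zeros $z_j$ of $p_1$ are simple, they depend holomorphically on
the parameters, and $p_2(z_j)\neq0$.
\end{enumerate}

\begin{lemma}\label{residue}
As a two-form in the parameters,
\begin{equation}\label{reseq}
\sum_j\mu(z_j)\,\dd z_j\wedge\dd\log\big(p_2(z_j)\big)=0 .
\end{equation}
\end{lemma}

Here $\mu(z_j)$ is the coefficient of $\mu$ in a local coordinate. Each term is
independent of this coordinate and of the trivialization of $N$, since
$\dd z_j\wedge\dd z_j=0$.

\begin{proof}
Consider
\[
\Theta=\frac{[\omega_1,\dd\omega_1]\wedge\dd p_2}{p_1}.
\]
Evaluated on two tangent vectors of the parameter space, this is a meromorphic
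differential on $C$. By (a), its poles lie among the $z_j$.

Near $z_j$ choose a frame of $E$ in which $\omega_i=(p_i,h_i)$ and
$\mu=p_1h_2-p_2h_1$. Let a prime denote the derivative along $C$. At $z_j$ we have
\[
[\omega_1,\dd\omega_1]=-h_1\,\dd p_1,\qquad \dd p_1=-p_1'\,\dd z_j,\qquad \mu=-p_2h_1 .
\]
Moreover $\dd\big(p_2(z_j)\big)=(\dd p_2)(z_j)+p_2'(z_j)\,\dd z_j$. Hence
\[
\Res_{z_j}\Theta=h_1(z_j)\,\dd z_j\wedge\dd\big(p_2(z_j)\big)
=-\mu(z_j)\,\dd z_j\wedge\dd\log\big(p_2(z_j)\big).
\]
The residue theorem gives \eqref{reseq}.
\end{proof}

\subsection{The redundant equations}

\begin{proof}[Proof of Proposition \ref{redundant}]
Suppose that $\mu\not\equiv0$ on $I'$. Since $\mu=0$ on $\Sigma$, we have $\Sigma\neq I'$.

Take $N$ of large degree and a general homomorphism $p:E\to N$. It is surjective, and
nonzero on $L$. By Bertini's theorem, at a general point of $I'$ condition (a) holds,
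and the remaining zeros of $p_1$ are simple and are not zeros of $\mu$. In particular
they are not zeros of $p_2$.

Over the open subset $\{p_1\neq0\}$ of $I'$, pass to an irreducible finite cover on which
the zeros of $p_1$ are given by morphisms $z_j$ to $C$. Take a resolution of this cover
on which the inverse image of $\Sigma$ is a divisor. Let $\Delta$ be a component of this
divisor dominating $\Sigma$. We work near a general point of $\Delta$, in coordinates
$(x_1,\dots,x_r,t)$ with $\Delta=\{t=0\}$. There $\Delta\to\Sigma$ is a submersion, and
\[
\mu=t^m\eta(x)+O(t^{m+1}),\qquad \eta(x)\neq0,
\]
for some $m\geq1$. Since $\mu$ vanishes on $D$ and $\pi\mu=0$, we have
\begin{equation}\label{eta}
\eta\in H^0(K-D_0),\qquad \pi\eta=0 .
\end{equation}

On $\Delta$ the pair $(\omega_1,\omega_2)$ is a general pair $P=(w_1,w_2)$ in
$W\times W$. The divisor of $p_1$ is then the sum of $\Gamma$, of $D_0$, and of the
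divisor of $p|_L$. So the functions $z_j$ are of two kinds. Those of the {\it first kind}
restrict on $\Delta$ to the points of $\Gamma$, each point occurring once. Those of the
{\it second kind} are constant on $\Delta$.

Apply Lemma \ref{residue} for fixed small $t\neq0$, with parameters $x$. The sum in
\eqref{reseq} omits those $z_j$ for which $\omega_1(z_j)\equiv0$. If such a $z_j$ is of
the first kind, we may include it, because then $\mu(z_j)\equiv0$ and $p_2(z_j)\neq0$.

Consider a term of the second kind occurring in \eqref{reseq}. We have
$\dd z_j=O(t)$. The function $p_2(z_j)$ is not identically zero, so near our general
point it is a power of $t$ times a unit. Since $\dd$ does not act on $t$, the form
$\dd\log(p_2(z_j))$ is regular along $\Delta$. Thus the term is $O(t^{m+1})$.

The coefficient of $t^m$ in \eqref{reseq} therefore gives, on $\Delta$,
\[
\sum_{z_j\in\Gamma}\eta(z_j)\,\dd z_j\wedge\dd\log\big(w_2(z_j)\big)=0 .
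\]
Substituting $\dd z_j=-(\dd w_1)(z_j)/w_1'(z_j)$, we obtain
\[
\sum_{z\in\Gamma}\Res_z\frac{(\dd w_1\wedge\dd w_2)\,\eta}{w_1w_2}=0 .
\]
Given $a,a'\in W$, evaluate this on tangent vectors of $\Delta$ lifting $(a,0)$ and
$(0,a')$. The result is $\sum_{z\in\Gamma}\Res_z(aa'\eta/w_1w_2)=0$. Hence $\eta\in N_P$.
Since $\pi$ is injective on $N_P$, \eqref{eta} forces $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(D,\omega_1,\omega_2)\in I'$ be close to a general point $(D_0,w_1,w_2)$ of $\Sigma$.
The sections $\omega_1,\omega_2$ are linearly independent, and by Proposition
\ref{redundant} they lie in a line subbundle $L'$. Near each point of $\Gamma$, the
function $\omega_1/\omega_2$ is holomorphic and close to $w_1/w_2$, so it has a zero.
Since $\omega_1$ also vanishes on $D$, we get $\deg L'\geq\deg\Gamma+b=\ell$. Thus
$L'\in T$, and $h^0(L')\leq w$.

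For given $\omega_1\neq0$ there are only finitely many $D$. So Lemma \ref{dimT} gives
$\dim I'\leq 2w+1$. Together with \eqref{krull}, this yields
\[
\dim W^2=\tau+2w-1\leq 4w-(2v-g).\qedhere
\]
\end{proof}

\section{Proofs of the bounds and their corollaries}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{conditional}]
Put $e=2h^0(E)-g$. We show that
\begin{equation}\label{target}
e\leq \frac{32g}{\gamma}+3 .
\end{equation}
Since $\gamma\leq g$, we may assume $e\geq19$. Take $W$ as in Theorem \ref{main}, and put
$n=\dim W-1$. Let $L_0$ be the line bundle generated by $W$, and $\ell_0$ its degree.
Then $W=H^0(L_0)$, and $\ell_0\leq g-1$ by semistability.

If the map $C\to\bbp^n$ is not birational onto its image, then $\gamma n\leq\ell_0$. As
$\dim W^2\geq2n+1$, \eqref{maineq} gives $e\leq 2n+3\leq 2g/\gamma+3$. So we assume that
the map is birational onto a curve $C'$.

\smallskip
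{\it Step 1: the hyperplane section.}
Let $\Gamma$ be a general hyperplane section of $C'$. Write the number of conditions it
imposes on quadrics as $h=2n+m-2$. Then $h\leq\dim W^2-\dim W\leq 3n+3-e$, so
\[
m\leq n+5-e\leq n-3 .
\]
Also $h\leq h^0(2L_0)-h^0(L_0)$, so by Riemann--Roch
\[
\ell_0-h\geq h^0(K-L_0)-h^0(K-2L_0)\geq n .
\]
For the last inequality, if $h^0(K-2L_0)=0$, use $h^0(K-L_0)\geq h^0(L_0)$. Otherwise use
$\dim\big(W\cdot H^0(K-2L_0)\big)\geq h^0(K-2L_0)+n$.

Castelnuovo's inequality $h\geq\min(\ell_0,2n-1)$ now gives $m\geq1$, and
$\ell_0\geq 3n+m-2\geq 2n+2m-1$. By Conjecture \ref{conjeh}, $\Gamma$ lies on a curve of
degree at most $n+m-2$. Some integral component $X$ of this curve contains more than
$2\deg X$ points of $\Gamma$. So every quadric through $\Gamma$ contains $X$. Since
$\Gamma$ is in linearly general position, $X$ spans the hyperplane.

\smallskip
{\it Step 2: a surface through $C'$.}
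The curve $X$ lies in an irreducible component $Y$ of the intersection of the quadrics
through $C'$. The hyperplane is general, and there are finitely many components. Hence
$Y$ is nondegenerate, has dimension at least two, and contains $C'$.

An integral nondegenerate variety of dimension at least three in $\bbp^n$ imposes at
least $4n-2$ conditions on quadrics, as one sees by taking successive hyperplane
sections. By \eqref{maineq}, $Y$ is therefore a surface. Its general hyperplane section
is $X$, and
\[
a:=\deg Y\leq n+m-2\leq 2n+3-e .
\]
By Castelnuovo's bound, $p_a(X)\leq a+1-n<n$. In particular $X$ is not singular at all
points of $\Gamma$, so $C'$ is not contained in the singular locus of $Y$.

Let $\widetilde Y\to Y$ be a resolution which is an isomorphism over the smooth locus.
Let $H$ be the pull-back of the hyperplane class, and $\widetilde C$ the strict transform
of $C'$. By adjunction,
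\[
K_{\widetilde Y}\cdot H\leq 2(a+1-n)-2-a\leq 3-e .
\]

\smallskip
{\it Step 3: a covering.}
We use the theorem of Miyaoka and Mori \cite[Theorem II.5.8]{kollar}. For a curve $Z$ on a
smooth projective surface with $K\cdot Z<0$ and a nef divisor $H$, it provides a rational
curve $R$ through each point of $Z$ with $H\cdot R\leq 4(H\cdot Z)/(-K\cdot Z)$. Taking
$Z\in|H|$ general, we get a covering family of rational curves $R$ on $\widetilde Y$ with
\[
1\leq H\cdot R\leq c:=\frac{8n}{e-3}.
\]
Each $R$ imposes at most $2c$ conditions on hyperplanes. Hence
$j=\lfloor (e-3)/16\rfloor$ general members of the family lie in a hyperplane. This
hyperplane does not contain $C'$, and $j\geq(e-3)/32$. Therefore
\[
R\cdot\widetilde C\leq\frac{\ell_0}{j}\leq\frac{32g}{e-3}.
\]

If $\widetilde Y$ is irrational, the curves $R$ are the fibers of its ruling. The base of
the ruling has genus at most $p_a(X)<n<g$. So $C$ covers it with degree
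$R\cdot\widetilde C\geq2$. If $\widetilde Y$ is rational, two general curves $R$ span a
linear pencil. No member of this pencil contains $\widetilde C$, since $c<\ell_0$. So $C$
covers $\bbp^1$ with degree at most $R\cdot\widetilde C$. In both cases
$\gamma\leq 32g/(e-3)$, which is \eqref{target}.

The statement on $u_f$ follows from \eqref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gonal}]
Put $v=h^0(E)$ and $\varepsilon=(2g-2+d)/\gamma$. Fix a fiber $\Gamma$ of $y$, and put
\[
V_i=H^0\big(E(-i\Gamma)\big),\qquad v_i=\dim V_i,\qquad r_i=\rho(V_i).
\]
All fibers of $y$ are linearly equivalent, so $r_i=v_i-v_{i+1}$ by \eqref{rho}. By Lemma
\ref{wedge}, $r_i\leq d$ whenever $V_i$ generates $E$ generically. Let $n\geq0$ be the
least integer for which $E(-n\Gamma)$ has a line subbundle $L$ with $h^0(L)\geq v_n/2$.

\smallskip
{\it Case $n=0$.}
Put $a=h^0(L)$, $a'=h^0(K-L)$ and $s=a-a'=\deg L-g+1\leq s(E)$. If $s\leq0$, then
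$a'\geq a\geq v/2$. We may assume $v>0$, and Lemma \ref{bm} gives
$2v\leq g+d+\varepsilon$.

Suppose $s>0$. We have $v\leq a+a'$. If $a'=0$, then $v\leq s\leq g/2+s^2/(2g)$.
Otherwise put $x=(\sqrt a+\sqrt{a'})^2$. By Lemma \ref{bm},
$s\leq x\leq g+d+\varepsilon$. The function $x+s^2/x$ increases for $x\geq s$, so
\[
v\leq a+a'=\frac12\Big(x+\frac{s^2}x\Big)\leq\frac{g+d+\varepsilon}2+\frac{s^2}{2g}.
\]
Each of these estimates implies the theorem.

\smallskip
{\it Case $n\geq1$.}
For $i<n$ the space $V_i$ generates $E$ generically, and
\[
[V_i,V_i]\subseteq H^0(K-2i\Gamma),\qquad [V_{i+1},V_i]\subseteq H^0\big(K-(2i+1)\Gamma\big).
\]
So \eqref{rho} and Lemma \ref{wedge} give
\[
h^0(K-2iM)-h^0\big(K-(2i+2)M\big)\geq r_i+r_{i+1}-\frac{2d}\gamma .
\]
Since $[V_{n-1},V_{n-1}]\neq0$, we have $(2n-2)d\leq 2g-2$. Summing over $i<n$ yields
\begin{equation}\label{head}
g-h^0(K-2nM)\geq 2(v-v_n)-d-\frac{2g-2+2d}{\gamma}.
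\end{equation}

Let $A=H^0(L)$, and let $A'$ be the image of $V_n$ in $H^0(E(-n\Gamma)/L)$. By the
minimality of $n$, we have $\dim A<v_{n-1}/2\leq(v_n+d)/2$. Thus
\[
\dim A\geq\dim A'>\frac{v_n-d}{2}.
\]
The product $AA'$ lies in $H^0(K-2n\Gamma)$. Hence Lemma \ref{bm} gives
\begin{equation}\label{tail}
h^0(K-2nM)\geq 2v_n-3d-\varepsilon .
\end{equation}
If $A'=0$, then $v_n<d$ and \eqref{tail} holds trivially. Adding \eqref{head} and
\eqref{tail}, and using $d\leq(g+3)/2$, we obtain
\[
2v\leq g+4d+\frac{4g-4+3d}{\gamma}\leq g+4d+\frac{6g}{\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corquadrics} and \ref{corgonal}]
Apply Theorems \ref{main} and \ref{gonal} to $E_f$, and use \eqref{lift}. A line
subbundle of a semistable $E_f$ has degree at most $g-1$.
\end{proof}

\section{Examples}\label{secexamples}

The following examples concern the sharpness of the statements on vector bundles.

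\begin{example}\label{exquadric}
Let $C\subset\bbp^1\times\bbp^1$ be a very general curve of bidegree $(2a,2b)$, with
$2\leq a\leq b$. Then $g=(2a-1)(2b-1)$ and $d=2a$. The Jacobian of $C$ is simple, so
$\gamma=2a$ as well.

The bundle $\theta=\cO_C(a-1,b-1)$ is a theta characteristic with $h^0(\theta)=ab$. So
$E=\theta\oplus\theta$ is semistable, with determinant $K$ and
\[
e=2h^0(E)-g=2a+2b-1 .
\]
Its line subbundles of largest degree are isomorphic to $\theta$. For $W=H^0(\theta)$ we
have $W^2=H^0(K)$, and hence
\[
\dim W^2=g=4\dim W-e .
\]
Thus \eqref{maineq} is an equality for the subbundle chosen in Section \ref{secmain}.
Moreover
\[
h^0(E)-\frac g2=a+b-\frac12>\frac{g}{2\gamma}.
\]
So the error term in Theorem \ref{conditional} has the right order of magnitude. Taking
$b\gg a$ shows that a term of order $g/\gamma$ is needed in Theorem \ref{gonal} too.
\end{example}

\begin{example}
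Let $C$ be a very general plane curve of large degree $n$, so that $\gamma=d=n-1$. Take
\[
E=\cO_C(j)\oplus\cO_C(n-3-j),\qquad \frac{n-3}{2}\leq j\leq n-3 .
\]
With $x=j/n$, we have $s(E)=(2x-1)g+O(n)$ and
\[
h^0(E)=\big(x^2+(1-x)^2\big)g+O(n)=\frac g2+\frac{s(E)^2}{2g}+O(\sqrt g).
\]
Hence the first two terms in Theorem \ref{gonal} are asymptotically optimal for every
value of $s(E)/g$ in $[0,1]$. In particular, when $s(E_f)$ is comparable to $g$, Xiao's
bound cannot follow from a bound on sections valid for all such bundles.
\end{example}

\end{document}
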